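# A short proof of the validity of the linear process bootstrap in fixed and increasing dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jentsch and Politis [*Ann. Statist.* **43** (2015) 1117–1140] showed that the multivariate linear process bootstrap (MLPB) is valid for the sample mean, both for fixed time series dimension and for a dimension that grows with the sample size. We give one elementary proof for both cases. Given the data, the bootstrap mean is a weighted sum of independent variables, and we apply the Berry–Esseen inequality to this sum as it stands. The band structure of the covariance estimator controls both the weights and the third moment of the residuals. The argument needs weaker assumptions than the original theorems. It also bounds the distance from the bootstrap distribution to the normal law by $O_P(l\sqrt{d/n})$, where $l$ is the banding parameter, $d$ the dimension and $n$ the sample size.

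## 1. Introduction

A bootstrap for time series has to reproduce the dependence in the data. The block bootstrap [Künsch (1989)] does this by resampling stretches of observations, and the autoregressive sieve [cf. Bühlmann (1997)] by fitting a long autoregression; see Kreiss and Paparoditis (2011) for a survey. The linear process bootstrap (LPB) of McMurry and Politis (2010) starts instead from a tapered estimate of the covariance matrix of the whole sample. The Cholesky factor of this estimate turns the data into residuals, and turns resampled residuals back into a time series.

Jentsch and Politis (2015), henceforth JP, extended the method to vector-valued series. Their main result, which builds on consistency of the covariance estimator, is validity for the sample mean in fixed dimension (their Theorem 4.1) and in increasing dimension (their Theorem 5.2).

The established route to such results compares the bootstrap with an idealized version based on the true covariance matrix; cf. McMurry and Politis (2010) and the appendix of Zou and Politis (2016). Comparing the two Cholesky factors in operator norm calls for a perturbation theorem with logarithmic losses; cf. Drmač, Omladič and Veselić (1994) and its use in Wang and Politis (2020). The theorems of JP carry such logarithms. They also involve a summability condition on martingale projections and, in increasing dimension, an auxiliary sequence $k(n)$ with rate conditions of its own.

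Here we use no idealized bootstrap, no auxiliary sequence, no moment inequality for dependent variables and no operator norm perturbation theory for Cholesky factors. With probability tending to one, the estimated covariance matrix is banded and well conditioned. This has three consequences. The weights in the bootstrap mean are uniformly small. Whitening increases the empirical third moment by at most a constant times the square root of the bandwidth. Finally, the residuals are not nearly constant, so standardizing them is harmless. These facts are all that the Berry–Esseen inequality requires.

The matrix tools are variants of known ones, and we prove them in full. Approximating the inverse of a band matrix by polynomials is the method of Demko, Moss and Smith (1984), whose result, as we recall, already enters the work of McMurry and Politis (2010). Frobenius norm bounds for Cholesky factors are classical; cf. Sun (1991). Our contribution is to apply these tools directly to the estimated matrix. The comparison with JP refers to their main text; we have not consulted their supplement, and we use none of their results.

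Section 2 contains the assumptions and the consistency of the covariance estimator, and Section 3 recalls the algorithm. The results for fixed and increasing dimension are stated in Sections 4 and 5. All proofs are in Section 6.

## 2. Preliminaries

Let $\underline X_1,\dots,\underline X_n$ be observations from a strictly stationary $\mathbb R^d$-valued process with mean $\underline\mu$ and autocovariances $\mathbf C(h)=E(\underline X_{t+h}-\underline\mu)(\underline X_t-\underline\mu)^T$. Both the process and $d$ may depend on $n$. Put $N=dn$. The stacked data vector $\underline X\in\mathbb R^N$ has covariance matrix $\boldsymbol\Gamma=(\mathbf C(s-t))_{s,t=1}^n$. The sample mean is $\overline{\underline X}$, and
$$
\widehat{\mathbf C}(h)=\frac1n\sum_{t:\,1\le t,\,t+h\le n}(\underline X_{t+h}-\overline{\underline X})(\underline X_t-\overline{\underline X})^T .
$$

We write $|\cdot|_p$ for the entrywise $\ell^p$ norm, so that $|\mathbf A|_2$ is the Frobenius norm. The operator norm is $\rho(\mathbf A)$, and $\|\xi\|_p=(E|\xi|^p)^{1/p}$. A matrix is *$m$-banded* if its $(i,j)$ entry vanishes for $|i-j|>m$.

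Fix a flat-top taper [cf. Politis (2001)], that is, an even function $\kappa$ with $|\kappa|\le1$ that equals one on $[-1,1]$ and vanishes outside $[-c_\kappa,c_\kappa]$. For a banding parameter $l=l(n)$, the tapered estimator of $\boldsymbol\Gamma$ and its nonrandom counterpart are
$$
\widehat{\mathbf G}=\Big(\kappa\big(\tfrac{s-t}{l}\big)\widehat{\mathbf C}(s-t)\Big)_{s,t=1}^n,\qquad
\mathbf G=\Big(\kappa\big(\tfrac{s-t}{l}\big)\mathbf C(s-t)\Big)_{s,t=1}^n .
$$
Both are symmetric and $m$-banded, where $m=d(\lfloor c_\kappa l\rfloor+1)$.

### 2.1. Assumptions

The following conditions serve for fixed and increasing dimension alike.

- **(B1)** There are constants $\lambda,\Lambda>0$ such that the eigenvalues of $\boldsymbol\Gamma$ lie in $[2\lambda,\Lambda/2]$ for all large $n$.
- **(B2)** $\|\widehat C_{pq}(h)-C_{pq}(h)\|_2=O(n^{-1/2})$, uniformly in $p,q\le d$ and $|h|\le c_\kappa l$.
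- **(B3)** $\max_{p\le d}\|X_{p,1}-\mu_p\|_3=O(1)$.
- **(B4)** $l\ge1$ for large $n$, and $r_n:=dl/\sqrt n+\sum_{|h|>l}\rho(\mathbf C(h))\to0$.

Under (B4) we have $m=O(dl)=o(\sqrt n)$.

For comparison, we list the hypotheses of JP. Here "sup" runs over all coordinates and all processes in the sequence. For fixed $d$ there is only one process.

- **(A1)** $\sum_h|h|^g\gamma(h)<\infty$ for some $g\ge0$, where $\gamma(h)=\sup|C_{pq}(h)|$.
- **(A2)** For a constant $M$, all $n$, all $|h|<n$ and all $p,q\le d$,
$$\Big\|\sum_{t=1}^n(X_{p,t+h}-\overline X_p)(X_{q,t}-\overline X_q)-nC_{pq}(h)\Big\|_2\le M\sqrt n .$$
- **(A3)** For large $n$, the eigenvalues of $\boldsymbol\Gamma$ are uniformly bounded away from zero. If $d$ increases, they are also uniformly bounded above.
- **(A4)** $\sup\|s^{-1}\sum_{t=1}^sX_{p,t}-\mu_p\|_4=O(s^{-1/2})$ as $s\to\infty$. Moreover, $\sum_{j\ge0}\sup\|P_0X_{p,j}\|_4<\infty$, where $P_j=E(\cdot\mid\mathcal F_j)-E(\cdot\mid\mathcal F_{j-1})$ and $\mathcal F_j=\sigma(\underline X_t,\,t\le j)$.

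For fixed $d$, JP require
$$
g>0,\qquad 1/l+\log^2(n)\,l/\sqrt n\to0. \tag{2.1}
$$
For increasing $d$, they require that, for some sequence $k=k(n)$,
$$
\frac1l+\frac1k+\frac{d^5k^4}{n}+d^2\log^2(dn)\Big(\frac l{\sqrt n}+\frac1{l^g}+\frac1{k^g}\Big)\to0. \tag{2.2}
$$
In both cases they also assume a central limit theorem for the sample mean itself, which we include in the statements of Theorems 4.1 and 5.2.

**Lemma 2.1.** *Assumptions (A1)–(A4), together with (2.1) for fixed $d$ or (2.2) for increasing $d$, imply (B1)–(B4).*

**Remark 2.1.** In the increasing-dimension form of (A4), JP write $n$ both for the index under the supremum and for the length of the average. We have given the two separate names. All we take from (A4) is a uniform bound on centered fourth moments. Under the usual convention $X_{p,t}-\mu_p=\sum_{j\le t}P_jX_{p,t}$, the projection condition alone also gives this bound, by the triangle inequality.

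### 2.2. Consistency of the tapered estimator

The matrix $\widehat{\mathbf G}$ may fail to be positive definite, and JP correct it as follows. Fix $\varepsilon>0$ and $\beta>1/2$, and let $\widehat{\mathbf D}$ be the diagonal part of $\widehat{\mathbf G}$. In the spectral decomposition of $\widehat{\mathbf R}=\widehat{\mathbf D}^{-1/2}\widehat{\mathbf G}\widehat{\mathbf D}^{-1/2}$, raise every eigenvalue below $\varepsilon n^{-\beta}$ to that value. Call the result $\widehat{\mathbf R}^\varepsilon$, and set $\widehat{\mathbf G}^\varepsilon=\widehat{\mathbf D}^{1/2}\widehat{\mathbf R}^\varepsilon\widehat{\mathbf D}^{1/2}$.

The correction can destroy the band structure. However, it is inactive with probability tending to one.

**Theorem 2.1.** *Assume (B1), (B2) and (B4). For large $n$, the eigenvalues of $\mathbf G$ lie in $[\lambda,\Lambda]$. The event*
$$
\Omega_n=\{\text{the eigenvalues of }\widehat{\mathbf G}\text{ lie in }[\lambda,\Lambda]\text{, and }\widehat{\mathbf G}^\varepsilon=\widehat{\mathbf G}\}
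$$
*has probability tending to one, and $\rho(\widehat{\mathbf G}^\varepsilon-\boldsymbol\Gamma)=O_P(r_n)$.*

## 3. The bootstrap procedure

Let $\underline1\in\mathbb R^N$ be the vector of ones. The MLPB of JP consists of five steps.

*Step 1.* Stack the centered observations $\underline X_t-\overline{\underline X}$ into $\underline Y\in\mathbb R^N$.

*Step 2.* Write $\widehat{\mathbf G}^\varepsilon=\widehat{\mathbf L}\widehat{\mathbf L}^T$, with $\widehat{\mathbf L}$ lower triangular and positive on the diagonal. Put $\underline W=\widehat{\mathbf L}^{-1}\underline Y$.

*Step 3.* Put $\underline Z=(\underline W-\overline W\underline1)/\widehat\sigma$, where $\overline W=N^{-1}\sum_iW_i$ and $\widehat\sigma^2=N^{-1}|\underline W-\overline W\underline1|_2^2$.

*Step 4.* Draw $Z_1^*,\dots,Z_N^*$ independently and uniformly from the $N$ entries of $\underline Z$.

*Step 5.* Cut $\widehat{\mathbf L}\underline Z^*$ into consecutive vectors $\underline Y_1^*,\dots,\underline Y_n^*\in\mathbb R^d$. Their average is $\overline{\underline Y}^*$.

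If $\widehat\sigma$ or a sample variance vanishes, the output may be defined arbitrarily; the proofs show that the probability of this tends to zero. The symbols $P^*$, $E^*$ and $\operatorname{Var}^*$ refer to the conditional law given the data. By construction, $E^*Z_1^*=0$ and $E^*Z_1^{*2}=1$.

**Remark 3.1.** JP also describe a modification that resamples sub-vectors, and they give a side result on spectral density estimators. Neither is treated here.

## 4. Bootstrap validity for fixed dimension

By Lemma 2.1, the following result contains Theorem 4.1 of JP. Inequalities between vectors are meant coordinatewise.

**Theorem 4.1.** *Let $d$ and the process be fixed, and assume (B1)–(B4). Suppose that $\sqrt n(\overline{\underline X}-\underline\mu)$ converges in distribution to $\mathcal N(\underline0,\mathbf V)$, where $\mathbf V=\sum_h\mathbf C(h)$ is positive definite. Then*
$$
\sup_{\underline x\in\mathbb R^d}\Big|P\{\sqrt n(\overline{\underline X}-\underline\mu)\le\underline x\}-P^*\{\sqrt n\,\overline{\underline Y}^*\le\underline x\}\Big|=o_P(1),
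$$
*and $\operatorname{Var}^*(\sqrt n\,\overline{\underline Y}^*)=\mathbf V+o_P(1)$.*

## 5. Bootstrap validity for increasing dimension

Now let $d=d(n)$ be arbitrary, bounded or not. For $\underline b\in\mathbb R^d$, put
$$
v^2=\operatorname{Var}(\sqrt n\,\underline b^T\overline{\underline X}),\qquad
\widehat v^2=\operatorname{Var}^*(\sqrt n\,\underline b^T\overline{\underline Y}^*).
$$
Both validity theorems follow from the next bound, in which $\Phi$ is the standard normal distribution function.

**Theorem 5.1.** *Under (B1)–(B4), we have $\sup_{|\underline b|_2=1}|\widehat v^2-v^2|=O_P(r_n)$ and*
$$
\sup_{|\underline b|_2=1}\ \sup_{x\in\mathbb R}\Big|P^*\{\sqrt n\,\underline b^T\overline{\underline Y}^*/\widehat v\le x\}-\Phi(x)\Big|=O_P\big(l\sqrt{d/n}\big).
$$

Again by Lemma 2.1, the following consequence contains Theorem 5.2 of JP.

**Theorem 5.2.** *Assume (B1)–(B4). Let $\underline b=\underline b(n)$ satisfy $0<M_1\le|\underline b|_2^2\le M_2<\infty$, and suppose that $\sqrt n\,\underline b^T(\overline{\underline X}-\underline\mu)/v$ converges in distribution to $\mathcal N(0,1)$. Then*
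$$
\sup_{x\in\mathbb R}\Big|P\{\sqrt n\,\underline b^T(\overline{\underline X}-\underline\mu)/v\le x\}-P^*\{\sqrt n\,\underline b^T\overline{\underline Y}^*/\widehat v\le x\}\Big|=o_P(1),
$$
*and $|\widehat v^2-v^2|=o_P(1)$.*

**Remark 5.1.** Condition (2.2) forces $d=o(n^{1/5})$. If $\gamma(h)$ decays geometrically, (B4) allows $d=o(\sqrt n/\log n)$, with $l$ a large multiple of $\log n$. For moving averages of bounded order it allows $d=o(\sqrt n)$, with $l$ fixed.

## 6. Proofs

### 6.1. Covariance estimation

**Proof of Lemma 2.1.** A block Toeplitz matrix $(\mathbf A(s-t))_{s,t=1}^n$ equals $\sum_{|h|<n}\mathbf J_h\otimes\mathbf A(h)$, where $\mathbf J_h$ has ones at the positions $s-t=h$ and zeros elsewhere. Since $\rho(\mathbf J_h)=1$,
$$
\rho\big((\mathbf A(s-t))_{s,t}\big)\le\sum_{|h|<n}\rho(\mathbf A(h)). \tag{6.1}
$$
Thus (B1) follows from (A3), with (A1) and (6.1) supplying the upper bound for fixed $d$. Next, $\rho(\mathbf C(h))\le d\gamma(h)$ gives $r_n=O(dl/\sqrt n+d/l^g)$, so (B4) holds.

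For a fixed large $s$, the variable $X_{p,s+1}-\mu_p$ is the difference of the centered partial sums of lengths $s+1$ and $s$. By (A4) and stationarity, $M_4=\sup\|X_{p,1}-\mu_p\|_4$ is finite, which gives (B3). Finally, the sum in (A2) differs from $n\widehat C_{pq}(h)$ by $|h|$ products, each of $L^2$ norm at most $4M_4^2$. As $|h|\le c_\kappa l=o(\sqrt n)$, we obtain (B2). ∎

**Proof of Theorem 2.1.** This is the usual argument for banded estimators; cf. Wu and Pourahmadi (2009) and McMurry and Politis (2010). By (6.1) and (B2),
$$
\rho(\mathbf G-\boldsymbol\Gamma)\le2\sum_{|h|>l}\rho(\mathbf C(h)),\qquad
E\rho(\widehat{\mathbf G}-\mathbf G)\le\sum_{|h|\le c_\kappa l}E|\widehat{\mathbf C}(h)-\mathbf C(h)|_2=O\Big(\frac{dl}{\sqrt n}\Big).
$$
Hence $\rho(\widehat{\mathbf G}-\boldsymbol\Gamma)=O_P(r_n)$. By (B1) and (B4), the eigenvalues of $\mathbf G$ lie in $[\lambda,\Lambda]$ for large $n$, and so do those of $\widehat{\mathbf G}$ with probability tending to one. In that event the diagonal entries of $\widehat{\mathbf G}$ also lie in $[\lambda,\Lambda]$, so the eigenvalues of $\widehat{\mathbf R}$ are at least $\lambda/\Lambda$. For large $n$ this exceeds $\varepsilon n^{-\beta}$, and no correction is made. ∎

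### 6.2. Cholesky factors of band matrices

The next lemma is deterministic.

**Lemma 6.1.** *Let $\mathbf G=\mathbf L\mathbf L^T$ and $\widehat{\mathbf G}=\widehat{\mathbf L}\widehat{\mathbf L}^T$ be the Cholesky decompositions of any two symmetric $m$-banded $N\times N$ matrices with eigenvalues in $[\lambda,\Lambda]$, where $m\ge1$. Then:*

*(i) $\mathbf L$ and $\widehat{\mathbf L}$ are $m$-banded, with singular values in $[\sqrt\lambda,\sqrt\Lambda]$.*

*(ii) $|\widehat{\mathbf L}-\mathbf L|_2\le(\sqrt\Lambda/\lambda)\,|\widehat{\mathbf G}-\mathbf G|_2$.*

*(iii) $|\widehat{\mathbf L}^{-1}\underline y|_3\le Km^{1/6}|\underline y|_3$ for all $\underline y\in\mathbb R^N$, where $K$ depends only on $\lambda$ and $\Lambda$.*

**Proof.** (i) We have $\mathbf L=\mathbf G\mathbf L^{-T}$ with $\mathbf L^{-T}$ upper triangular, so $L_{ij}=0$ for $i>j+m$. The squared singular values of $\mathbf L$ are the eigenvalues of $\mathbf G$. The same applies to $\widehat{\mathbf L}$.

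(ii) The matrix $\mathbf Q=\mathbf L^{-1}\widehat{\mathbf L}$ is lower triangular with positive diagonal, and
$$
\mathbf Q-\mathbf Q^{-T}=\mathbf L^{-1}(\widehat{\mathbf G}-\mathbf G)\widehat{\mathbf L}^{-T}.
$$
Below the diagonal, the left side agrees with $\mathbf Q-\mathbf I$. On the diagonal, $|Q_{ii}-1/Q_{ii}|\ge|Q_{ii}-1|$. Therefore
$$
|\mathbf Q-\mathbf I|_2\le|\mathbf Q-\mathbf Q^{-T}|_2\le\lambda^{-1}|\widehat{\mathbf G}-\mathbf G|_2 .
$$
Now use $\widehat{\mathbf L}-\mathbf L=\mathbf L(\mathbf Q-\mathbf I)$.

(iii) First let $\mathbf B$ be any $r$-banded matrix, with $r\ge1$ an integer. Cut $\{1,\dots,N\}$ into consecutive intervals $I$ of length $r$, the last possibly shorter. Let $I^+$ be the union of $I$ and its neighboring intervals. By Hölder's inequality,
$$
|(\mathbf B\underline y)_I|_3\le|(\mathbf B\underline y)_I|_2\le\rho(\mathbf B)\,|\underline y_{I^+}|_2\le\rho(\mathbf B)(3r)^{1/6}|\underline y_{I^+}|_3 .
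$$
Each index lies in at most three of the sets $I^+$. Cubing and summing over $I$ therefore gives
$$
|\mathbf B\underline y|_3\le\sqrt3\,r^{1/6}\rho(\mathbf B)\,|\underline y|_3. \tag{6.2}
$$
Now expand
$$
\widehat{\mathbf L}^{-1}=\widehat{\mathbf L}^T\widehat{\mathbf G}^{-1}=\sum_{j\ge0}\Lambda^{-1}\widehat{\mathbf L}^T(\mathbf I-\widehat{\mathbf G}/\Lambda)^j .
$$
The $j$th term is $(j+1)m$-banded and has operator norm at most $\Lambda^{-1/2}(1-\lambda/\Lambda)^j$. Applying (6.2) to each term proves (iii), with $K=\sqrt{3/\Lambda}\,\sum_{j\ge0}(j+1)^{1/6}(1-\lambda/\Lambda)^j$. ∎

### 6.3. Bootstrap validity

We use the Berry–Esseen inequality [Feller (1971), Section XVI.5]: if $\xi_1,\dots,\xi_N$ are independent and centered, with $\sum_jE\xi_j^2=1$, then
$$
\sup_x\Big|P\Big\{\sum_j\xi_j\le x\Big\}-\Phi(x)\Big|\le6\sum_jE|\xi_j|^3. \tag{6.3}
$$

**Proof of Theorem 5.1.** By Theorem 2.1 it suffices to argue for large $n$ and on $\Omega_n$, where Lemma 6.1 applies. Expectations $E$ are still taken over the whole probability space.

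*Step 1: the residual variance is bounded below.* Put $\underline u=\mathbf L\underline1$ and $\widehat{\underline u}=\widehat{\mathbf L}\underline1$. We first show that $\underline Y$ is nearly orthogonal to $\widehat{\underline u}$. Since $\kappa(0)=1$,
$$
|\underline Y|_2^2=\operatorname{tr}\widehat{\mathbf G}\in[\lambda N,\Lambda N].
$$
The vector $\underline u$ is nonrandom, and $\underline Y$ is the image of $\underline X-E\underline X$ under a nonrandom orthogonal projection. Hence
$$
E(\underline u^T\underline Y)^2\le\rho(\boldsymbol\Gamma)|\underline u|_2^2=O(N).
$$
The matrix $\widehat{\mathbf G}-\mathbf G$ has $O(Nm)$ entries in its band, so (B2) gives $E|\widehat{\mathbf G}-\mathbf G|_2^2=O(Nm/n)$. Each row of $\widehat{\mathbf L}-\mathbf L$ has at most $m+1$ nonzero entries. By Cauchy–Schwarz and Lemma 6.1(ii),
$$
|\widehat{\underline u}-\underline u|_2^2\le(m+1)\,|\widehat{\mathbf L}-\mathbf L|_2^2=O_P(Nm^2/n)=o_P(N).
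$$
The last three displays give $\widehat{\underline u}^T\underline Y=o_P(N)$. As $|\widehat{\underline u}|_2^2\ge\lambda N$, it follows that
$$
\Lambda N\widehat\sigma^2\ge|\widehat{\mathbf L}(\underline W-\overline W\underline1)|_2^2=|\underline Y-\overline W\widehat{\underline u}|_2^2\ge|\underline Y|_2^2-\frac{(\widehat{\underline u}^T\underline Y)^2}{|\widehat{\underline u}|_2^2}\ge\lambda N-o_P(N).
$$
Thus $1/\widehat\sigma=O_P(1)$.

*Step 2: the third moment of the residuals.* By (B3) and Minkowski's inequality, $E|\underline Y|_3^3=O(N)$. Also, $|\underline W-\overline W\underline1|_3\le2|\underline W|_3$. Lemma 6.1(iii) holds for every vector, so the dependence between $\widehat{\mathbf L}$ and $\underline Y$ plays no role, and
$$
E^*|Z_1^*|^3=\frac{|\underline W-\overline W\underline1|_3^3}{N\widehat\sigma^3}\le\frac{8K^3\sqrt m\,|\underline Y|_3^3}{N\widehat\sigma^3}=O_P(\sqrt m). \tag{6.4}
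$$

*Step 3: the weights.* Let $|\underline b|_2=1$, and let $\underline a\in\mathbb R^N$ be the unit vector formed by stacking $n$ copies of $\underline b/\sqrt n$. With $\underline w=\widehat{\mathbf L}^T\underline a$,
$$
\sqrt n\,\underline b^T\overline{\underline Y}^*=\sum_{j=1}^Nw_jZ_j^*,\qquad
\widehat v^2=|\underline w|_2^2=\underline a^T\widehat{\mathbf G}\underline a\ge\lambda,\qquad
v^2=\underline a^T\boldsymbol\Gamma\underline a .
$$
Hence $|\widehat v^2-v^2|\le\rho(\widehat{\mathbf G}-\boldsymbol\Gamma)=O_P(r_n)$, which is the first assertion.

Column $j$ of $\widehat{\mathbf L}$ has squared length $\widehat G_{jj}\le\Lambda$ and is supported on at most $m+1$ consecutive indices. The squares of any $d$ consecutive entries of $\underline a$ sum to $1/n$, and $m/d$ is a positive integer. So Cauchy–Schwarz gives
$$
w_j^2\le\Lambda\,\frac{m/d+1}{n}\le\frac{2\Lambda m}{N}.
$$
Apply (6.3), conditionally on the data, to $\xi_j=w_jZ_j^*/\widehat v$. By (6.4), the distance to $\Phi$ is at most
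$$
6\,\frac{\max_j|w_j|}{\widehat v}\,E^*|Z_1^*|^3\le6\sqrt{\frac{2\Lambda m}{\lambda N}}\;E^*|Z_1^*|^3=O_P\Big(\frac m{\sqrt N}\Big)=O_P\big(l\sqrt{d/n}\big).
$$
This bound does not depend on $\underline b$. ∎

For the remaining two proofs, recall Pólya's theorem: weak convergence to a continuous distribution function on $\mathbb R^d$ implies uniform convergence of the distribution functions.

**Proof of Theorem 5.2.** Apply Theorem 5.1 to $\underline b/|\underline b|_2$. Both rates tend to zero by (B4), and $|\underline b|_2$ is bounded. Hence $|\widehat v^2-v^2|=o_P(1)$, and the bootstrap distribution function converges uniformly to $\Phi$ in probability. The true distribution function converges uniformly to $\Phi$ by assumption and Pólya's theorem. ∎

**Proof of Theorem 4.1.** By (B4) the autocovariances are absolutely summable, so
$$
\operatorname{Var}(\sqrt n\,\overline{\underline X})=\sum_{|h|<n}(1-|h|/n)\,\mathbf C(h)\to\mathbf V .
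$$
The first assertion of Theorem 5.1 now gives $\operatorname{Var}^*(\sqrt n\,\overline{\underline Y}^*)=\mathbf V+o_P(1)$.

Every subsequence has a further subsequence along which both suprema in Theorem 5.1 tend to zero almost surely. Along it, almost surely, the conditional law of $\sqrt n\,\underline b^T\overline{\underline Y}^*$ tends to $\mathcal N(0,\underline b^T\mathbf V\underline b)$ for all $\underline b$ simultaneously. By the Cramér–Wold theorem, the conditional law of $\sqrt n\,\overline{\underline Y}^*$ then tends to $\mathcal N(\underline0,\mathbf V)$. This is also the limit law of $\sqrt n(\overline{\underline X}-\underline\mu)$. By Pólya's theorem, the supremum in Theorem 4.1 tends to zero almost surely along the further subsequence. Hence it tends to zero in probability along the full sequence. ∎
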